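\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assume}[theo]{Assumption}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo:main}{Theorems~\ref{char} and~\ref{converse}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\colim{\operatorname{colim}}
\newcommand\im{\operatorname{im}}
\newcommand\cod{\operatorname{cod}}
\newcommand\dom{\operatorname{dom}}
\newcommand\Inj{\operatorname{Inj}_{\mathcal E}}
\newcommand\rp{\Pi^*}
\newcommand\ca{\mathcal A}
\newcommand\cc{\mathcal C}
\newcommand\ce{\mathcal E}
\newcommand\cg{\mathcal G}
\newcommand\ch{\mathcal H}
\newcommand\cj{\mathcal J}
\newcommand\ck{\mathcal K}
\newcommand\cm{\mathcal M}
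\newcommand\cs{\mathcal S}
\newcommand\ct{\mathcal T}
\newcommand\cv{\mathcal V}
\newcommand{\bo}{\mathbf}


\begin{document}
\title[The range of the enriched injectivity theorem]{Enriched purity and the range of the injectivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an enriched factorization system $(\ce,\cm)$ on a base $\cv$, we find necessary and sufficient conditions for the $(\lambda,\ce)$-injectivity classes of locally presentable $\cv$-categories to be characterized both by closure properties and by weak reflectivity. The resulting theorem extends one of Rosick\'y and Tendas, and needs neither properness nor closure of $\cm$ under filtered colimits. When $\cm$ has that closure property, their two notions of purity always agree. Over simplicial sets the characterization fails, even if one imposes closure under all $\ce$-stable limits.
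\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Rosick\'y, Ad\'amek and Borceux \cite{RAB}, a class of objects of a locally $\lambda$-presentable category is a $\lambda$-injectivity class exactly when it is closed under products, $\lambda$-filtered colimits and $\lambda$-pure subobjects. Lack and Rosick\'y \cite{LR} defined injectivity in $\cv$-categories, with a class $\ce$ of maps of $\cv$ in place of the surjections, and compared it with weak reflectivity. Enriched versions of the theorem were then proved over metric spaces \cite{RTh} and over quasivarieties with a projective unit \cite{LT}. The most general one known to us is \cite[Theorem~5.5]{RT}, due to Rosick\'y and Tendas, on which the closure theorem for enriched regular logic in \cite{RT2} rests.

Recall that \cite{RT} attaches to a factorization system $(\ce,\cm)$ two notions, the $(\lambda,\ce)$-pure and the barely $(\lambda,\ce)$-pure morphisms. The characterization is proved there under the following hypotheses:
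\begin{itemize}
\item $(\ce,\cm)$ is enriched and proper;
\item $\cm$ is closed under $\lambda$-filtered colimits;
\item $\ce$ is an injectivity class of a prescribed form in the category of arrows;
\item the two notions of purity agree;
\item there is a class $\cg$ of objects whose powers preserve $\ce$ and such that $\ce$ contains the {\em $\cg$-surjections}, the maps $e$ with $\cv_0(G,e)$ surjective for all $G\in\cg$.
\end{itemize}

Our purpose is to replace this list by conditions that are also necessary. Let $(\ce,\cm)$ be enriched, with $\cm$ made of monomorphisms, and let $\cg$ be a class of $\lambda$-presentable objects containing the unit and closed under $\otimes$. Consider these properties of a full subcategory $\ca$ of a locally $\lambda$-presentable $\cv$-category $\ck$:
\begin{enumerate}
\item[(a)] $\ca$ is a $(\lambda,\ce)$-injectivity class;
\item[(b)] $\ca$ is closed under products, powers by $\cg$, $\lambda$-filtered colimits and barely $(\lambda,\ce)$-pure subobjects;
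\item[(c)] $\ca$ is $\ce$-weakly reflective, and closed under $\lambda$-filtered colimits and barely $(\lambda,\ce)$-pure subobjects.
\end{enumerate}

\begin{theo:main}
Properties {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent for all $\ck$ and $\ca$ if and only if:
\begin{enumerate}
\item[(A1)] $\ce$ is closed in $\cv_0^\to$ under products and $\lambda$-pure subobjects;
\item[(A2)] powers by $\cg$ are $\ce$-stable;
\item[(A3)] every $\cg$-surjection lies in $\ce$.
\end{enumerate}
\end{theo:main}

Under these conditions, the injectivity classes can be characterized using $(\lambda,\ce)$-pure subobjects if and only if the two purities agree (Theorem~\ref{pure-char}). In Section~\ref{purities} we show that they do agree whenever $\cm$ is closed under $\lambda$-filtered colimits, so that the fourth hypothesis above follows from the first two. In \cite{RT} it was derived from stability of $\ce$ under pullbacks, or else checked base by base, extending an argument of \cite{R}. For factorization systems with $\cm$ closed under $\lambda$-filtered colimits the answer becomes very short, and no assumption on monomorphisms is needed: the three properties, read with pure subobjects, are equivalent precisely when products and powers by $\cg$ are $\ce$-stable and $\cg$-surjections lie in $\ce$ (Corollary~\ref{accessible}).

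One might hope to avoid such conditions altogether by asking for closure under {\em all} $\ce$-stable limits, as in the theorem-schemas of \cite{LR}. Section~\ref{toposes} shows that this fails, for every $\lambda$, over simplicial sets with the (epi, mono) factorization. Section~\ref{examples} gives a factorization system on abelian groups for which only the barely pure version holds. It also shows that dense maps of $\omega$-complete posets violate (A1), so that \cite[Theorem~7.4]{RT} cannot hold as stated.

One question is left open. For a general base, we deduce (A3) from the implication (b)$\Rightarrow$(c), and we do not know whether the equivalence of (a) and (b) alone forces it. We prove that it does over every Grothendieck topos with the (epi, mono) factorization (Theorem~\ref{topos}).

\section{Background}

Throughout, $\cv=(\cv_0,\otimes,I)$ is symmetric monoidal closed and locally $\lambda$-presentable as a closed category \cite{Kel}, and $\ck$ is a locally $\lambda$-presentable $\cv$-category. The full subcategory $\ck_\lambda$ of $\lambda$-presentable objects is the same for $\ck$ and for $\ck_0$; it is closed under pushouts and under copowers $X\cdot A$ with $X\in\cv_\lambda$. Powers are written $X\pitchfork K$. Subcategories are full and replete. Closure under $\lambda$-filtered colimits may be tested on $\lambda$-directed ones.

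A morphism $f\colon K\to L$ is {\em $\lambda$-pure} if, whenever $fu=vg$ with $g$ in $\ck_\lambda$, the morphism $u$ factors through $g$. Such morphisms include the split monomorphisms and are closed under composition, products, powers by $\cv_\lambda$ and $\lambda$-filtered colimits; if $f'f$ is $\lambda$-pure, so is $f$ (see \cite[Chapter~2]{AR}). For any notion of purity, $\ca$ is {\em closed under pure subobjects} if it contains the domain of each pure morphism whose codomain it contains. We use one external result: a subcategory of $\ck_0$ closed under products, $\lambda$-filtered colimits and $\lambda$-pure subobjects is a $\lambda$-injectivity class \cite[Theorem~2.2]{RAB}, and hence weakly reflective \cite[Theorem~4.8]{AR}.

We fix an orthogonal factorization system $(\ce,\cm)$ on $\cv_0$ which is {\em enriched} \cite{Luc}: $\ce$ is closed under tensoring with objects, or equivalently $\cm$ is closed under powers. Except in Corollary~\ref{accessible}, we assume that {\em $\cm$ consists of monomorphisms}. By \cite[2.1.4]{FK} this is equivalent to $\ce$ containing the split epimorphisms. We do not ask $\ce$ to consist of epimorphisms. The $\cm$-part of a map $e$ is denoted by $m_e\colon\im e\to\cod e$.

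The next notions come from \cite{LR}. An object $L$ is {\em $\ce$-injective} with respect to $h$ if $\ck(h,L)\in\ce$, and $\Inj\ch$ consists of the objects with this property for all $h\in\ch$. It is a {\em $(\lambda,\ce)$-injectivity class} when $\ch$ lies in $\ck_\lambda$. A type of limit is {\em $\ce$-stable} if $\ce$ is closed under it in $\cv^\to$. Since $\ck(h,-)$ preserves limits and $\lambda$-filtered colimits, and $\ce$ is closed under colimits, $(\lambda,\ce)$-injectivity classes are closed under $\ce$-stable limits and $\lambda$-filtered colimits. An {\em $\ce$-weak reflection} of $K$ into $\ca$ is a morphism $r\colon K\to R$ with $R\in\ca$ and $\ck(r,L)\in\ce$ for all $L\in\ca$. If every $K$ has one, $\ca$ is {\em $\ce$-weakly reflective}.

\begin{defi}[{\cite[Sections~3 and~4]{RT}}]
Let $f\colon K\to L$ and $g\colon A\to B$ be morphisms of $\ck$.
\begin{enumerate}
\item $f$ is {\em $\ce$-pure with respect to $g$} if the $\cm$-part of $\ck(g,K)$ is the pullback along $\ck(A,f)$ of the $\cm$-part of $\ck(g,L)$.
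\item Let $\pi\colon\ck^\to(g,f)\to\ck(A,K)$ be the pullback of $\ck(g,L)$ along $\ck(A,f)$. Then $f$ is {\em barely $\ce$-pure with respect to $g$} if the induced map $\ck(B,K)\to\im\pi$ lies in $\ce$.
\end{enumerate}
We call $f$ {\em (barely) $(\lambda,\ce)$-pure} if this holds for all $g$ in $\ck_\lambda$.
\end{defi}

Morphisms of $\cv^\to$ are written $p=(p_0,p_1)$, with $p_1$ the component on codomains. Let $O$ be the object $0\to I$ of $\cv^\to$, and let $h_0\colon O\to 1_I$ be the morphism whose codomain component is the identity. Both objects are $\lambda$-presentable, and
\[ \cv^\to(O,e)\cong\cod e,\qquad \cv^\to(h_0,e)\cong e. \]
In particular $\ce=\Inj\{h_0\}$ is a $(\lambda,\ce)$-injectivity class in $\cv^\to$.

\section{Comparing the notions of purity}\label{purities}

In this section we restate both notions in terms of a preorder on the maps of $\cv$, and use this to compare them.

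\begin{nota}
For maps $x$ and $e$ of $\cv$ with the same codomain, $x\preceq e$ means that $x$ factors through $m_e$. A morphism $u\colon A\to K$ of $\ck$ is regarded as a map $I\to\ck(A,K)$.
\end{nota}

\begin{lemma}\label{rules}$ $
\begin{enumerate}
\item The relation $\preceq$ is a preorder, $ex\preceq e$, and $x\preceq e$ implies $tx\preceq te$. Moreover $1\preceq e$ if and only if $e\in\ce$.
\item We have $x\preceq e$ as soon as $xq\preceq e$ for some $q\in\ce$, or $xt_i\preceq e$ for all members $t_i$ of a colimit cocone on $\dom x$.
\item If $x\preceq e$, then $Z\otimes x\preceq Z\otimes e$ and $x\otimes Z\preceq e\otimes Z$ for all $Z\in\cv$.
\item If products are $\ce$-stable and $x_i\preceq e_i$ for all $i$, then $\prod x_i\preceq\prod e_i$. If powers by $G$ are $\ce$-stable and $x\preceq e$, then $[G,x]\preceq[G,e]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By orthogonality, $x\preceq e$ if and only if $x$ factors through every $\cm$-subobject through which $e$ does. This gives (1), since $\cm$ is stable under pullbacks. Point (2) uses orthogonality and the fact that $m_e$ is monic. For (3), write $e=m_eq$. Then $Z\otimes q\in\ce$, so $Z\otimes x\preceq Z\otimes m_e\preceq Z\otimes e$ by (2). For (4), note that $\ce$-stable limits preserve both parts of a factorization.
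\end{proof}

We use these rules without further reference.

\begin{rem}\label{restate}
The morphism $f$ is $\ce$-pure with respect to $g$ if and only if
\[ \ck(A,f)u\preceq\ck(g,L)\quad\Longrightarrow\quad u\preceq\ck(g,K) \]
for all $u\colon X\to\ck(A,K)$, and it is enough to consider $X\in\cv_\lambda$. It is barely $\ce$-pure with respect to $g$ if and only if $\pi\preceq\ck(g,K)$. Taking $u=\pi$, we see that purity implies bare purity. Taking $u=1$, we see that $(\lambda,\ce)$-injectivity classes are closed under $(\lambda,\ce)$-pure subobjects.
\end{rem}

The following lemma is our main tool. The idea of tensoring and then composing is taken from the proof of \cite[Lemma~5.3]{RT}; here orthogonality replaces the presentation of $\ce$ used there.

\begin{lemma}\label{transfer}
Let $g\colon A\to B$ be a morphism of $\ck$.
\begin{enumerate}
\item If $z\colon A\to L$ satisfies $z\preceq\ck(g,L)$, then $\ck(z,N)\preceq\ck(g,N)$ for all $N$.
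\item Let $f\colon K\to L$ and $d\colon K\to N$ satisfy $d\preceq\ck(f,N)$. Then, for all $u\colon X\to\ck(A,K)$,
\[ \ck(A,f)u\preceq\ck(g,L)\quad\Longrightarrow\quad\ck(A,d)u\preceq\ck(g,N). \]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $c$ for the composition maps of $\ck$. If $z\colon X\to\ck(A,L)$ is any map with $z\preceq\ck(g,L)$, then
\[ c\,(\ck(L,N)\otimes z)\ \preceq\ c\,(\ck(L,N)\otimes\ck(g,L))\ =\ \ck(g,N)\,c\ \preceq\ \ck(g,N). \]
For $X=I$ this is (1). For (2), apply it to $z=\ck(A,f)u$ and note that
\[ \ck(A,d)u=c\,(d\otimes u)\ \preceq\ c\,(\ck(f,N)\otimes u)=c\,(\ck(L,N)\otimes z).\qedhere \]
\end{proof}

Bare purity can be tested on ordinary commutative squares:

\begin{propo}\label{squares}
A morphism $f\colon K\to L$ is barely $(\lambda,\ce)$-pure if and only if $u\preceq\ck(g,K)$ whenever $fu=vg$ in $\ck_0$ with $g$ in $\ck_\lambda$.
\end{propo}
\begin{proof}
Such a square is a map $I\to\ck^\to(g,f)$, so the condition is necessary. Conversely, let $g\colon A\to B$ be in $\ck_\lambda$, and let $k\colon X\to\ck^\to(g,f)$ with $X\in\cv_\lambda$. Transposing $k$ gives a square $fu=v(X\cdot g)$, where $u\colon I\to[X,\ck(A,K)]$ is the name of $\pi k$. By hypothesis $u\preceq\ck(X\cdot g,K)\cong[X,\ck(g,K)]$. Tensoring with $X$ and evaluating,
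\[ \pi k\ \preceq\ \mathrm{ev}\,([X,\ck(g,K)]\otimes X)\ =\ \ck(g,K)\,\mathrm{ev}\ \preceq\ \ck(g,K). \]
As $k$ was arbitrary, $\pi\preceq\ck(g,K)$.
\end{proof}

\begin{coro}\label{easy}$ $
\begin{enumerate}
\item Every $\lambda$-pure morphism is barely $(\lambda,\ce)$-pure.
\item If $f$ is barely $(\lambda,\ce)$-pure and $p$ is $\lambda$-pure, then $pf$ is barely $(\lambda,\ce)$-pure.
\item If $s\colon K\to L$ has $\ck(s,K)\in\ce$, then $s$ is $(\lambda,\ce)$-pure.
\end{enumerate}
\end{coro}
\begin{proof}
Points (1) and (2) follow from Proposition~\ref{squares}, and (3) is Lemma~\ref{transfer}(2) with $d=1_K$.
\end{proof}

Every $f\colon K\to L$ is a $\lambda$-directed colimit in $\ck^\to$ of morphisms $f_j\colon K_j\to L_j$ of $\ck_\lambda$ \cite[1.55]{AR}. Let $k_j\colon K_j\to K$ be the injections. If $f$ is barely $(\lambda,\ce)$-pure, Proposition~\ref{squares} gives
\begin{equation}\label{pieces}
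k_j\preceq\ck(f_j,K)\qquad\text{for all }j.
\end{equation}

\begin{theo}\label{coincide}
If $\cm$ is closed under $\lambda$-filtered colimits in $\cv^\to$, then every barely $(\lambda,\ce)$-pure morphism is $(\lambda,\ce)$-pure.
\end{theo}
\begin{proof}
Let $f=\colim f_j$ be as above. Take $g\colon A\to B$ in $\ck_\lambda$ and $u\colon X\to\ck(A,K)$ with $X\in\cv_\lambda$ and $\ck(A,f)u\preceq\ck(g,L)$. Since $\ce$ and $\cm$ are both closed under $\lambda$-filtered colimits, $\im\ck(g,L)\cong\colim\im\ck(g,L_j)$. As $X$ is $\lambda$-presentable, there are $j$ and $u_j\colon X\to\ck(A,K_j)$ with
\[ u=\ck(A,k_j)u_j,\qquad\ck(A,f_j)u_j\preceq\ck(g,L_j). \]
By (\ref{pieces}), Lemma~\ref{transfer}(2) applies to $f_j$ and $d=k_j$, and yields $u\preceq\ck(g,K)$.
\end{proof}

Without the hypothesis on $\cm$ we need reduced products. These are a classical tool for studying purity; in enriched logic they are developed in \cite{KT}.

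\begin{nota}
Let $J$ be a $\lambda$-directed poset. For a family $(L_j)_{j\in J}$ in $\ck$ put
\[ \rp L_j:=\colim_{i\in J}\textstyle\prod_{j\geq i}L_j, \]
with the projections as transition maps. This defines a $\cv$-functor $\rp\colon\prod_{j\in J}\ck\to\ck$. For a diagram $(K_j)_{j\in J}$, the split monomorphisms $K_i\to\prod_{j\geq i}K_j$ have as colimit a $\lambda$-pure morphism
\[ \delta\colon\colim K_j\to\rp K_j, \]
natural in the diagram. For the constant diagram at $K$ we write it $d_K\colon K\to K^*$, and call it a {\em reduced power} of $K$. Thus $(-)^*$ is a $\cv$-functor and $d$ is $\cv$-natural.
\end{nota}

\begin{propo}\label{reduced}
Let products be $\ce$-stable, and let $f\colon K\to L$ be barely $(\lambda,\ce)$-pure. Then there is a reduced power $d_K\colon K\to K^*$ such that, for all $g\colon A\to B$ and $u\colon X\to\ck(A,K)$,
\[ \ck(A,f)u\preceq\ck(g,L)\quad\Longrightarrow\quad\ck(A,d_K)u\preceq\ck(g,K^*). \]
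\end{propo}
\begin{proof}
Write $f=\colim_{j\in J}f_j$ as above, and form reduced products over $J$. Applying $\rp$ and then precomposing with $\delta$ gives maps
\[ \alpha\colon\textstyle\prod_j\ck(K_j,K)\to\ck(K,K^*),\qquad\beta\colon\prod_j\ck(L_j,K)\to\ck(L,K^*). \]
By naturality of $\delta$, we have $\alpha\circ\prod_j\ck(f_j,K)=\ck(f,K^*)\beta$, and $\alpha$ sends the family $(k_j)_j$ to $d_K$. By (\ref{pieces}) and stability of products, $(k_j)_j\preceq\prod_j\ck(f_j,K)$. Hence $d_K\preceq\ck(f,K^*)\beta\preceq\ck(f,K^*)$, and Lemma~\ref{transfer}(2) applies.
\end{proof}

\section{The characterization theorem}

From now on $\cg$ is a class of objects of $\cv$ containing $I$ and closed under $\otimes$. This is no restriction: closing a class in this way changes neither property (b) nor condition (A2), and can only weaken (A3). In this section the objects of $\cg$ need not be $\lambda$-presentable.

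\begin{assume}\label{assumption}$ $
\begin{enumerate}
\item[(A1)] $\ce$ is closed in $\cv_0^\to$ under products and $\lambda$-pure subobjects;
\item[(A2)] powers by $\cg$ are $\ce$-stable;
\item[(A3)] every $\cg$-surjection lies in $\ce$.
\end{enumerate}
\end{assume}

\begin{rem}\label{A1}
By \cite{RAB}, condition (A1) says that $\ce$ is an ordinary $\lambda$-injectivity class. If $\cm$ is closed under $\lambda$-filtered colimits, it just says that products are $\ce$-stable. Indeed, $\lambda$-pure morphisms are then $(\lambda,\ce)$-pure by Corollary~\ref{easy} and Theorem~\ref{coincide}, and $\ce=\Inj\{h_0\}$. In particular the hypotheses of \cite[Theorem~5.5]{RT} imply Assumption~\ref{assumption}.
\end{rem}

\begin{lemma}\label{descent}
Assume {\rm(A1)}. If $p\colon e\to e'$ is $\lambda$-pure in $\cv^\to$ and $p_1\preceq e'$, then $e\in\ce$.
\end{lemma}
\begin{proof}
Write $e'=m_{e'}q$ with $q\in\ce$, and $p_1=m_{e'}t$. Since $m_{e'}$ is monic, $(p_0,t)$ is a morphism $e\to q$. It is $\lambda$-pure because $p$ factors through it, so $e\in\ce$.
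\end{proof}

\begin{propo}\label{closure}
Under {\rm(A1)}, every $(\lambda,\ce)$-injectivity class is closed under barely $(\lambda,\ce)$-pure subobjects.
\end{propo}
\begin{proof}
Let $f\colon K\to L$ be barely $(\lambda,\ce)$-pure, and let $g\colon A\to B$ in $\ck_\lambda$ have $\ck(g,L)\in\ce$. Proposition~\ref{reduced} with $u=1$ gives a reduced power with $\ck(A,d_K)\preceq\ck(g,K^*)$. The functor $\ck(g,-)\colon\ck_0\to\cv_0^\to$ preserves $\lambda$-directed colimits. It therefore sends $d_K$ to a $\lambda$-directed colimit of split monomorphisms, which is $\lambda$-pure. By Lemma~\ref{descent}, $\ck(g,K)\in\ce$.
\end{proof}

We can now prove the first half of the main result.

\begin{theo}\label{char}
Under Assumption~\ref{assumption}, the following are equivalent for a subcategory $\ca$ of $\ck$:
\begin{enumerate}
\item[(a)] $\ca$ is a $(\lambda,\ce)$-injectivity class;
\item[(b)] $\ca$ is closed under products, powers by $\cg$, $\lambda$-filtered colimits and barely $(\lambda,\ce)$-pure subobjects;
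\item[(c)] $\ca$ is $\ce$-weakly reflective, and closed under $\lambda$-filtered colimits and barely $(\lambda,\ce)$-pure subobjects.
\end{enumerate}
\end{theo}
\begin{proof}
(a)$\Rightarrow$(b) follows from (A1), (A2) and Proposition~\ref{closure}.

Suppose that (b) holds. Since $\cv_0(G,\ck(h,L))\cong\ck_0(h,G\pitchfork L)$, condition (A3) gives, as in \cite{RT}:
\begin{itemize}
\item[$(*)$] if all objects of $\ca$ are injective with respect to $h$ in $\ck_0$, then they are all $\ce$-injective with respect to $h$.
\end{itemize}

(b)$\Rightarrow$(c). By Corollary~\ref{easy}(1), $\ca$ is closed under $\lambda$-pure subobjects, so it is weakly reflective in $\ck_0$. By $(*)$, its weak reflections are $\ce$-weak reflections.

(b)$\Rightarrow$(a). Let $\ch$ consist of the morphisms of $\ck_\lambda$ with respect to which all objects of $\ca$ are $\ce$-injective. We must show that $\Inj\ch\subseteq\ca$.

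Fix $C\in\ck_\lambda$. For each $h\colon C\to D$ in $\ck_\lambda$ which is not in $\ch$, use $(*)$ to choose $C\to L_h$ with $L_h\in\ca$ that does not factor through $h$. Up to isomorphism there is only a set of such $h$, so we obtain
\[ r_C\colon C\to\widehat C:=\textstyle\prod_hL_h\in\ca. \]
By construction, any $h$ of $\ck_\lambda$ through which $r_C$ factors lies in $\ch$.

Now let $K\in\Inj\ch$. Write it as a $\lambda$-directed colimit of $\lambda$-presentable objects $K_j$, with injections $k_j$ and transition maps $k_{ij}$, and put $r_j=r_{K_j}$. The morphism
\[ f\colon K\xrightarrow{\ \delta\ }\rp K_j\xrightarrow{\ \rp r_j\ }\rp\widehat{K_j} \]
has its codomain in $\ca$, so it suffices to show that it is barely $(\lambda,\ce)$-pure. Let $fu=vg$ with $g\colon A\to B$ in $\ck_\lambda$. For large enough $i$ we have $u=k_iu_i$, the morphism $v$ comes from some $(v_j)_{j\geq i}\colon B\to\prod_{j\geq i}\widehat{K_j}$, and $v_jg=r_jk_{ij}u_i$ for all $j\geq i$. In particular $v_ig=r_iu_i$. Form the pushout $hu_i=wg$ of $g$ along $u_i$. Then $r_i$ factors through $h$, so $h\in\ch$ and $\ck(h,K)\in\ce$. Therefore
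\[ u=\ck(u_i,K)k_i\ \preceq\ \ck(u_i,K)\ck(h,K)=\ck(g,K)\ck(w,K)\ \preceq\ \ck(g,K), \]
and Proposition~\ref{squares} applies.

(c)$\Rightarrow$(b). Let $L$ be an $\ce$-stable limit of objects of $\ca$, with $\ce$-weak reflection $r\colon L\to R$. Then $\ck(r,L)$ is an $\ce$-stable limit of maps in $\ce$, so it lies in $\ce$. By Corollary~\ref{easy}(3), $r$ is $(\lambda,\ce)$-pure, and so $L\in\ca$. By (A1) and (A2) this covers products and powers by $\cg$.
\end{proof}

Next we determine when the stronger notion of purity can be used instead.

\begin{theo}\label{pure-char}
Under Assumption~\ref{assumption}, the following statements, each asserted for all $\ck$, are equivalent:
\begin{enumerate}
\item a subcategory is a $(\lambda,\ce)$-injectivity class if and only if it is closed under products, powers by $\cg$, $\lambda$-filtered colimits and $(\lambda,\ce)$-pure subobjects;
\item every barely $(\lambda,\ce)$-pure morphism is $(\lambda,\ce)$-pure;
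\item every $\lambda$-pure morphism is $(\lambda,\ce)$-pure.
\end{enumerate}
They hold if $\cm$ is closed under $\lambda$-filtered colimits.
\end{theo}
\begin{proof}
The last claim is Theorem~\ref{coincide}. Statement (2) implies (1) by Theorem~\ref{char}, and (3) by Corollary~\ref{easy}. To prove (2) from either of the others, let $f\colon K\to L$ be barely $(\lambda,\ce)$-pure. Let $g\colon A\to B$ be in $\ck_\lambda$, and let $\ck(A,f)u\preceq\ck(g,L)$. Proposition~\ref{reduced} gives
\begin{equation}\label{up}
\ck(A,d_K)u\preceq\ck(g,K^*),
\end{equation}
and we need $u\preceq\ck(g,K)$. Under (3) this is immediate, since $d_K$ is $\lambda$-pure.

Assume (1). Let $\cc$ be the locally $\lambda$-presentable $\cv$-category of cospans $(x,e)$ in $\cv$, and let $\cs$ consist of those with $x\preceq e$. By Lemma~\ref{rules}, $\cs$ is closed under products, powers by $\cg$ and $\lambda$-filtered colimits. The functor $(x,e)\mapsto e$ has the form $\cc(h,-)$ for a morphism $h$ of $\cc_\lambda$. By Remark~\ref{restate} applied to $h$, the class $\cs$ is closed under $(\lambda,\ce)$-pure subobjects. So it is a $(\lambda,\ce)$-injectivity class, and by Proposition~\ref{closure} it is closed under $\lambda$-pure subobjects. Now $d_K$ induces a morphism of cospans
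\[ (u,\ \ck(g,K))\longrightarrow(\ck(A,d_K)u,\ \ck(g,K^*)) \]
which is the identity on $\dom u$. It is the $\lambda$-directed colimit of the split monomorphisms induced by the diagonals $K\to\prod_{j\geq i}K$, and so is $\lambda$-pure. Its codomain lies in $\cs$ by (\ref{up}); hence so does its domain.
\end{proof}

\begin{exam}
Let $\cv=\bo{Cat}$, let $\ce$ be the essentially surjective functors, and let $\cm$ be the embeddings of replete full subcategories. This enriched factorization system is not proper. The class $\cm$ is closed under filtered colimits, and Assumption~\ref{assumption} holds with $\cg=\{1\}$. An object is $\ce$-injective with respect to $h$ when every morphism into it from $\dom h$ extends along $h$ up to isomorphism. Thus, in a locally $\lambda$-presentable $2$-category, the classes defined in this way by morphisms of $\ck_\lambda$ are those closed under products, $\lambda$-filtered colimits and $(\lambda,\ce)$-pure subobjects. Here $f$ is $(\lambda,\ce)$-pure when $fu=vg$, with $g$ in $\ck_\lambda$, implies $u\cong tg$ for some $t$.
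\end{exam}

\section{The converse}

In this section and the next, $\cg\subseteq\cv_\lambda$. The necessity of Assumption~\ref{assumption} will be read off from two subcategories of $\cv^\to$, namely $\ce$ and the following one.

\begin{nota}
Let $\ct_\cg$ consist of the $e\in\cv^\to$ admitting a $\lambda$-pure morphism $p\colon e\to e'$ such that $p_1y\preceq e'$ for all $y\colon G\to\cod e$ with $G\in\cg$. We call $p$ a {\em witness} for $e$.
\end{nota}

Every $\cg$-surjection lies in $\ct_\cg$, with the identity as a witness. If $\cm$ is closed under $\lambda$-filtered colimits, then witnesses are $\ce$-pure with respect to $h_0$. In that case $e\in\ct_\cg$ just means that $y\preceq e$ for all such $y$.

\begin{lemma}\label{test}
If products and powers by $\cg$ are $\ce$-stable, then $\ct_\cg$ has property {\rm(b)}.
\end{lemma}
\begin{proof}
A product of witnesses is a witness by Lemma~\ref{rules}(4). So is a power $G\pitchfork p$ of a witness by $G\in\cg$, because maps $G'\to[G,\cod e]$ correspond to maps $G'\otimes G\to\cod e$, and $G'\otimes G\in\cg$.

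Let $e=\colim e^j$ be a $\lambda$-directed colimit, with witnesses $p^j\colon e^j\to\bar e^j$. The morphism $p=(\rp p^j)\delta\colon e\to\rp\bar e^j$ is $\lambda$-pure. A map $y\colon G\to\cod e$ comes from a compatible family $y^j\colon G\to\cod e^j$, for $j$ above some $i$. We have $(p^j_1y^j)_{j\geq i}\preceq\prod_{j\geq i}\bar e^j$. Composing with the colimit injection gives $p_1y\preceq\rp\bar e^j$, so $p$ is a witness.

Finally, let $f\colon e\to\bar e$ be barely $(\lambda,\ce)$-pure, and let $p\colon\bar e\to e'$ be a witness. Then $pf$ is barely $(\lambda,\ce)$-pure by Corollary~\ref{easy}(2), and $(pf)_1y\preceq e'$ for all $y\colon G\to\cod e$. Proposition~\ref{reduced}, applied to $pf$ with $g=h_0$, gives a reduced power $d_e\colon e\to e^*$ which is a witness for $e$.
\end{proof}

\begin{theo}\label{converse}
Suppose that {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)} for all subcategories of $\cv^\to$. Then Assumption~\ref{assumption} holds.
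\end{theo}
\begin{proof}
Put $\ck=\cv^\to$. The class $\ce$ has property (a), hence (b). In view of Corollary~\ref{easy}(1), this gives (A1) and (A2). By Lemma~\ref{test}, $\ct_\cg$ has property (b), so $O$ has an $\ce$-weak reflection $r\colon O\to R$ into $\ct_\cg$.

Let $p\colon R\to R'$ be a witness. Since $r$ is a map $I\to\cod R$ and $I\in\cg$, we have $pr\preceq\ck(h_0,R')$. Proposition~\ref{reduced}, applied to $p$, gives a reduced power with $d_Rr\preceq\ck(h_0,R^*)$. Let $e\in\ct_\cg$, form $e^*$ over the same poset, and let $\rho\colon\ck(R,e)\to\ck(R^*,e^*)$ be the action of $(-)^*$. By $\cv$-naturality of $d$ and Lemma~\ref{transfer}(1),
\[ \ck(O,d_e)\,\ck(r,e)=\ck(d_Rr,e^*)\,\rho\ \preceq\ \ck(h_0,e^*). \]
As $\ck(r,e)\in\ce$, it follows that $\ck(O,d_e)\preceq\ck(h_0,e^*)$, that is, $(d_e)_1\preceq e^*$. By Lemma~\ref{descent}, $e\in\ce$. Thus $\ct_\cg\subseteq\ce$, which gives (A3).
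\end{proof}

When $\cm$ is closed under $\lambda$-filtered colimits, even our standing assumption on monomorphisms is forced.

\begin{coro}\label{accessible}
Let $(\ce,\cm)$ be any enriched factorization system with $\cm$ closed under $\lambda$-filtered colimits. Read {\rm(b)} and {\rm(c)} with $(\lambda,\ce)$-pure subobjects. Then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent for all $\ck$ and $\ca$ if and only if products and powers by $\cg$ are $\ce$-stable and every $\cg$-surjection lies in $\ce$.
\end{coro}
\begin{proof}
If $\cm$ consists of monomorphisms, this follows from Theorems~\ref{coincide}, \ref{char} and~\ref{converse} and Remark~\ref{A1}. So we show that either side implies that it does. For the second side this is clear, since split epimorphisms are $\cg$-surjections.

Assume the first side, and put $\ck=\cv^\to$. Since $\ce$ has property (b), products and powers by $\cg$ are $\ce$-stable, and hence preserve factorizations. Let $\cs$ consist of the $e$ for which $m_e$ is a $\cg$-surjection. It is closed under products and powers by $\cg$, and under $\lambda$-filtered colimits because $\cg\subseteq\cv_\lambda$. It is closed under $(\lambda,\ce)$-pure subobjects because $\cg$-surjections are stable under pullbacks. So $O$ has an $\ce$-weak reflection $r\colon O\to R$ into $\cs$, and the corresponding map $I\to\cod R$ lifts to some $w\colon I\to\im R$. For $n\in\cm$, enriched orthogonality gives $\ck(R,n)\cong\ck(m_R,n)$. Evaluating at $w$ yields maps $k_n\colon\ck(R,n)\to\dom n$, natural in $n\in\cm$, with $nk_n=\ck(r,n)$.

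Let $m\colon X\to Y$ be a split epimorphism in $\cm$. Both $m$ and $1_X$ lie in $\cs$, so $mk_m$ and $k_{1_X}$ lie in $\ce$. Orthogonality of $mk_m$ to $m$ gives $s\colon Y\to X$ with $smk_m=k_m$ and $ms=1$. By naturality along $(1_X,m)\colon1_X\to m$, the map $k_{1_X}$ factors through $k_m$. Hence $(sm)k_{1_X}=k_{1_X}$ and $m(sm)=m$, so $sm=1$ by uniqueness of diagonals. Thus every split epimorphism in $\cm$ is invertible. Applying this to the kernel pair projections of a map in $\cm$ shows that the map is monic.
\end{proof}

\section{Purity over toposes}\label{toposes}

Let $\cv$ be a Grothendieck topos with its cartesian structure and the (epi, mono) factorization. Monomorphisms are closed under $\lambda$-filtered colimits, so the two purities agree. Powers by $G$ are $\ce$-stable when $G$ is internally projective, and (A3) says that $\cg$ is a generator. The class $\ct_\cg$ consists of the maps $e$ such that every $G\to\cod e$, with $G\in\cg$, factors through the image of $e$.

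\begin{propo}\label{omega}
If $\ct_\cg=\Inj\ch$ for some class $\ch$ of morphisms of $\cv^\to$, then $\cg$ is a generator.
\end{propo}
\begin{proof}
Put $\ck=\cv^\to$. Fix $Q\in\cv$, and let $\Gamma\leq Q$ be the union of the images of all maps $G\to Q$ with $G\in\cg$. We must show that $\Gamma=Q$. In the internal logic, put
\[ j(\varphi):=\forall q\in Q\ (\varphi\vee q\in\Gamma). \]
Then $j$ preserves $\top$, and preserves $\wedge$ by distributivity. Also $jj\varphi\leq j\varphi$: for each $q$, the disjunction $j\varphi\vee q\in\Gamma$ implies $\varphi\vee q\in\Gamma$. So $j$ is a Lawvere--Tierney topology. Its closure operator $\mathrm{cl}$ commutes with pullbacks, and for subobjects $U,W\leq Y$ we have
\begin{equation}\label{cl}
W\leq\mathrm{cl}\,U\iff Q\times W\leq(Q\times U)\cup(\Gamma\times Y).
\end{equation}
Let $t\colon1\to\Omega_j$ be the classifier of closed subobjects \cite[Chapter~V]{MM}. We will show that $t\in\Inj\ch$. Then $t\in\ct_\cg$, so the point $j(\bot)$ of $\Omega_j$ factors through $t$, which says that $\Gamma=Q$.

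Let $h\colon a\to b$ be in $\ch$, with $\cod a=A$ and $\cod b=B$. Put $W=h_1^{-1}(\im b)\leq A$.

First, $h_1$ is monic. Indeed $1_A\in\ct_\cg$, so $\ck(h,1_A)\cong[h_1,A]$ is an epimorphism. Pulling it back along the name of $1_A$ gives an epimorphism $Z\to1$ and a map $v\colon Z\times B\to A$ such that $v(Z\times h_1)$ is the projection. So $Z\times h_1$ is monic, and hence so is $h_1$.

Second, $W\leq\mathrm{cl}(\im a)$. Let $n$ be the inclusion of $U=(Q\times\im a)\cup(\Gamma\times A)$ into $Q\times A$. Then $n\in\ct_\cg$, so $\ck(h,n)$ is an epimorphism. The identity of $Q\times A$ defines a morphism $Q\cdot a\to n$, that is, a map $Q\to\ck(a,n)$. Pulling back $\ck(h,n)$ along it gives an epimorphism $q\colon Q'\to Q$ and a morphism $v\colon Q'\cdot b\to n$ with $v_1(Q'\times h_1)=q\times A$. Since $v_1$ sends $Q'\times\im b$ into $U$, the map $q\times A$ sends $Q'\times W$ into $U$. Thus $Q\times W\leq U$, and (\ref{cl}) applies.

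Now a map $Z\to\ck(a,t)$ is the same as a closed subobject $S\leq Z\times A$ containing $Z\times\im a$, and $\ck(h,t)$ acts by pulling back along $Z\times h_1$. Given $S$, let
\[ S'=\mathrm{cl}\big((Z\times h_1)(S)\cup(Z\times\im b)\big)\leq Z\times B, \]
which defines a map $Z\to\ck(b,t)$. Since $h_1$ is monic, the pullback of $S'$ is $\mathrm{cl}(S\cup(Z\times W))$. This equals $S$, because $Z\times W\leq\mathrm{cl}(Z\times\im a)\leq S$. So $\ck(h,t)$ is a split epimorphism.
\end{proof}

Over a topos, weak reflectivity can therefore be left out of the converse:

\begin{theo}\label{topos}
Properties {\rm(a)} and {\rm(b)} are equivalent for all $\ck$ and $\ca$ if and only if epimorphisms are closed under products in $\cv$ and $\cg$ is a generator made of internally projective objects.
\end{theo}
\begin{proof}
Sufficiency follows from Theorem~\ref{char} and Remark~\ref{A1}. Conversely, $\ce$ has property (b), so products and powers by $\cg$ are $\ce$-stable. By Lemma~\ref{test}, $\ct_\cg$ has property (b), hence (a). Now apply Proposition~\ref{omega}.
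\end{proof}

We turn to the topos $\bo{SSet}$ of simplicial sets. It is locally $\lambda$-presentable as a closed category for every $\lambda$, and its epimorphisms are closed under products. Its $\ce$-stable limits are few:

\begin{lemma}\label{weights}
Let $W\colon\cj\to\bo{SSet}$ be a weight on a small simplicial category such that $W$-weighted limits are $\ce$-stable. Then $W$ is a retract of a coproduct of representables.
\end{lemma}
\begin{proof}
We first recall why an internally projective simplicial set $C$ is discrete. Both $C$ and $C\times\Delta^1$ are projective, so their connected components are standard simplices. If $\Delta^n$ is a component of $C$, then $\Delta^n\times\Delta^1$ is a component of $C\times\Delta^1$. It is a standard simplex only for $n=0$.

The limit functor $\{W,-\}$ preserves pointwise epimorphisms, and so does passage to vertices. Hence the canonical pointwise epimorphism
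\[ P:=\textstyle\coprod_jW(j)\times\cj(j,-)\longrightarrow W \]
has a section $s$. Write $\underline Y$ for the constant simplicial functor at $Y$. Then $\{W,\underline Y\}\cong[C,Y]$, where $C$ is the colimit of $W$ weighted by the constant functor at $1$. So $C$ is internally projective, and therefore discrete.

Put $Y=\coprod_jW(j)$. The composite of $s$ with the projection $P\to\underline Y$ corresponds to a map $C\to Y$, which lands in the discrete subobject of vertices. Thus $s$ factors through $\coprod_jW(j)_0\times\cj(j,-)$, a coproduct of representables.
\end{proof}

\begin{theo}\label{sset}
For every $\lambda$, the maps that are surjective on vertices form a subcategory of $\bo{SSet}^\to$ closed under all $\ce$-stable weighted limits, $\lambda$-filtered colimits and $(\lambda,\ce)$-pure subobjects. It is not of the form $\Inj\ch$ for any class $\ch$.
\end{theo}
\begin{proof}
This subcategory is $\ct_{\{1\}}$, and it has property (b) by Lemma~\ref{test}. In particular it is closed under products and retracts. By Lemma~\ref{weights}, every $\ce$-stable limit is a retract of a product of objects of the diagram. Since $\{1\}$ is not a generator, Proposition~\ref{omega} gives the last claim.
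\end{proof}

\section{Purity over abelian groups and $\omega$-complete posets}\label{examples}

Our first example satisfies Assumption~\ref{assumption}, but not the equivalent statements of Theorem~\ref{pure-char}.

\begin{exam}
Let $\cv=\bo{Ab}$ and $\lambda=\omega$. Let $\ce$ be the maps with divisible cokernel, and $\cm$ the monomorphisms with reduced cokernel. A map $e$ factorizes through the preimage of the divisible part of its cokernel. Orthogonality holds because a map from a divisible group to a reduced one is zero. The system is enriched because $Z\otimes D$ is divisible whenever $D$ is. It is not proper. Nor is $\cm$ closed under filtered colimits, as the maps $0\to\mathbb Z/p^n$ show.

The class $\ce$ is defined by the sentences $\forall y\,\exists x,y'\ (y=e(x)+ny')$ for $n\geq1$, so (A1) holds. Conditions (A2) and (A3) hold for $\cg=\{\mathbb Z\}$. Thus Theorem~\ref{char} applies.

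Now let $K$ be generated by $u$ and $x_n$, for $n\geq1$, subject to $nx_n=u$. The subgroup $\langle u\rangle\cong\mathbb Z$ and the quotient $\bigoplus_n\mathbb Z/n$ are reduced, so $K$ is reduced. In the reduced power $K^*$ over $\omega$, let $z_k$ be the class of $\big(\tfrac{n!}{k!}x_{n!}\big)_{n\geq k}$. Then $z_1=d_K(u)$ and $(k+1)z_{k+1}=z_k$, so $d_K(u)$ lies in the divisible part of $K^*$. For $g\colon\mathbb Z\to0$, the subobject $\im\bo{Ab}(g,L)$ is the divisible part of $L$. Hence the $\omega$-pure morphism $d_K$ is not $\ce$-pure with respect to $g$. By Theorem~\ref{pure-char}, the characterization by $(\omega,\ce)$-pure subobjects fails over this base.
\end{exam}

Finally, let $\cv=\omega$-$\bo{CPO}$ with the (dense, embedding) factorization, and let $\lambda\geq\aleph_1$. For a subset $S$ of an $\omega$-complete poset, put $S^0=S$, let $S^{\beta+1}$ be the set of joins of $\omega$-chains in $S^\beta$, and take unions at limit ordinals. The closure of $S$ is $\bigcup_{\beta<\omega_1}S^\beta$, and a map is dense when the closure of its image is its codomain. The lifting property in \cite[Example~5.2(4)]{RT} expresses the stronger condition that $S^1$ is already the codomain. That one step does not suffice was pointed out, for chain-complete posets, in \cite[Remark~3.5]{JR}. The difference matters here:

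\begin{propo}
Dense maps of $\omega$-complete posets are not closed under products of $\aleph_1$ factors.
\end{propo}
\begin{proof}
For each $\alpha<\omega_1$ we construct an $\omega$-complete poset $B_\alpha$, with a top element $b_\alpha$ and a dense subset $S_\alpha$, such that $b_\alpha\notin S_\alpha^\beta$ for $\beta<\alpha$. Let $B_0=S_0=\{b_0\}$. For $\alpha>0$, choose $\alpha_0\leq\alpha_1\leq\cdots$ with $\sup_n(\alpha_n+1)=\alpha$. Take disjoint copies $C_n$ of $B_{\alpha_n}$, with top elements $c_n$. Let $B_\alpha$ be their union with a new top element $b_\alpha$, and with the further relations $x\leq c_m$ for $x\in C_n$ and $n<m$. Let $S_\alpha$ be the union of the copies of the $S_{\alpha_n}$.

There are three kinds of $\omega$-chain in $B_\alpha$. A chain may be eventually equal to $b_\alpha$. It may be eventually contained in one $C_n$, and then its join is computed there. Otherwise it contains infinitely many $c_n$, and its join is $b_\alpha$. Hence $B_\alpha$ is $\omega$-complete, $S_\alpha$ is dense, and $S_\alpha^\beta\cap C_n$ is the copy of $S_{\alpha_n}^\beta$. If $b_\alpha\in S_\alpha^{\beta+1}\setminus S_\alpha^\beta$, then infinitely many $c_n$ lie in $S_\alpha^\beta$. So $\alpha_n\leq\beta$ for all $n$, and $\alpha\leq\beta+1$, as required.

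Give $S_\alpha$ the discrete order, so that $S_\alpha\to B_\alpha$ is a dense map. The projections send $(\prod_\alpha S_\alpha)^\beta$ into $S_\alpha^\beta$. Therefore $(b_\alpha)_{\alpha<\omega_1}$ lies in no $(\prod_\alpha S_\alpha)^\beta$ with $\beta<\omega_1$, and the product map is not dense.
\end{proof}

\begin{rem}
It follows that the $(\lambda,\ce)$-injectivity class $\ce=\Inj\{h_0\}$ is not closed under products, contrary to \cite[Theorem~7.4]{RT}. The agreement of the two purities over $\omega$-$\bo{CPO}$, stated in \cite[Proposition~7.3]{RT}, does hold: Theorem~\ref{coincide} makes no assumption on products.
\end{rem}

\end{document}
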